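\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\def\HH{\mathcal{H}}
\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\N{\mathbb{N}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[The speed jump for ordered hypergraphs]{A short proof of the jump from exponential to factorial speed for ordered hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Balogh, Bollob\'as and Morris, and of Klazar and Marcus: a strongly monotone property of ordered hypergraphs either has at most exponential speed, or contains every permutation matching and has speed at least $n^{n/2+o(n)}$.

The proof applies one block contraction to edges of all sizes at once, with no reduction to graphs or to edges of bounded size. It assumes no earlier result, not even the Marcus--Tardos theorem.
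\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper we shall show, from first principles, that only exponentially many ordered hypergraphs avoid a given permutation. We start with the definitions.

An \emph{ordered hypergraph} consists of a non-empty, finite, linearly ordered set of vertices and a set of edges, each edge being a set of at least two vertices. A \emph{property} is a class $\P$ of ordered hypergraphs closed under order-preserving isomorphism. Its \emph{speed} is $n \mapsto |\P_n|$, where $\P_n$ consists of the members of $\P$ with vertex set $[n]=\{1,\ldots,n\}$.

To \emph{delete a vertex} is to remove it from the vertex set and from every edge; sets left with fewer than two elements are discarded, and sets which coincide are kept only once. A property closed under deleting vertices is \emph{hereditary}. It is \emph{strongly monotone} if it is also closed under deleting edges and under shrinking edges to subsets of size at least two. (This is equivalent to closure under containment in the sense of~\cite{BBM}.) We write $\P^{(1,2)}$ for the class of members of $\P$ whose edges are disjoint pairs.

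Let $\Pi_k$ be the set of permutations of $[k]$, and put $\Pi=\bigcup_{k \ge 1}\Pi_k$. For $\pi\in\Pi_k$, the \emph{permutation matching} $H(\pi)$ has vertex set $[2k]$ and edges $\{i,k+\pi(i)\}$, $i\in[k]$.

Stanley and Wilf conjectured that the number of permutations avoiding a fixed pattern grows at most exponentially. Klazar~\cite{K1} reduced this to a conjecture of F\"uredi and Hajnal~\cite{FH} on matrices, which Marcus and Tardos~\cite{MT} then proved. Klazar~\cite{K2} also conjectured an extension to hypergraphs. It was established independently by Balogh, Bollob\'as and Morris~\cite{BBM} and by Klazar and Marcus~\cite{KM}, and we shall prove it in the full form of \cite[Theorem~1]{BBM}.

\begin{thm}\label{main}
Suppose that $\P$ is a strongly monotone property of ordered hypergraphs, and that there is no $c>0$ with $|\P_n|\le c^n$ for all $n\in\N$. Then $H(\pi)\in\P$ for all $\pi\in\Pi$, and
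$$|\P_n| \:\ge\: |\P^{(1,2)}_n| \:\ge\: \sum_{k=0}^{\lfloor n/2\rfloor}\binom{n}{2k}k! \:=\: n^{n/2+o(n)}$$
for all $n\in\N$. The bound is sharp: it is the speed of exactly one strongly monotone property.
\end{thm}

In the proof it is convenient to allow edges of size one. By a \emph{family} on $[n]$ we mean a set $\HH$ of non-empty subsets of $[n]$, still called edges. Its \emph{weight} is $\|\HH\|=\sum_{E\in\HH}|E|$. The family \emph{contains} $\pi\in\Pi_k$ if there are points $v_1<\ldots<v_{2k}$ and distinct edges $E_1,\ldots,E_k\in\HH$ such that
$$v_i,\,v_{k+\pi(i)}\in E_i \qquad\text{for all } i\in[k],$$
and it \emph{avoids} $\pi$ if there are not. Let $T_n(\pi)$ be the set of families on $[n]$ which avoid $\pi$. Like the earlier proofs, ours passes through the following bound on the weight, which is \cite[Theorem~2]{BBM} (stated there for incidence matrices) and \cite[Theorem~2.1]{KM}.

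\begin{thm}\label{weight}
For each $k\in\N$ there is a constant $c_k$ such that $\|\HH\|<c_kn$ whenever $n\in\N$, $\pi\in\Pi_k$ and $\HH\in T_n(\pi)$.
\end{thm}

The earlier proofs reach Theorem~\ref{weight} in stages. Balogh, Bollob\'as and Morris begin with the Marcus--Tardos theorem and transfer it to graphs. They extend it to edges of bounded size by a vertex-deletion argument and a matching lemma, and then run the Marcus--Tardos argument a second time for the large edges. Klazar and Marcus begin with the graph case, and apply two theorems of Klazar \cite[Theorems~3.1 and~2.3]{K3}. The first passes from graphs to hypergraphs, using blow-ups and a deletion process, and the second passes from the number of edges to the weight. Gunby and P\'alv\"olgyi~\cite{GP}, who prove a more general result, first treat uniform hypergraphs, by contraction and induction on the edge size, and then contract again for the general case.\footnote{Sharper constants are stated in a preprint of Zhang~\cite{Z}, which also starts from the matrix theorem and Klazar's weight inequality. Its argument applies a lemma on $d$-uniform hypergraphs to hypergraphs with larger edges, a step which we have not been able to justify.}

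Our observation is that none of these stages is needed. By choosing distinct representatives greedily (Lemma~\ref{wide}), one can carry out the pigeonhole step of Marcus and Tardos without knowing anything about the sizes of the edges. This gives a recurrence for the weight directly, and the whole proof of Theorem~\ref{weight} is about as long as that of the matrix theorem alone.

The remaining ideas are borrowed. The contraction, and the separate treatment of `wide' blocks, are due to Marcus and Tardos~\cite{MT}; versions for uniform hypergraphs appear in \cite[Section~3]{KM} and~\cite{GP}. Lemmas~\ref{lower} and~\ref{contract} are in~\cite{BBM}. Counting by repeated contraction is Klazar's method~\cite{K1,K2}, which we carry out with a simple binary encoding.

The paper is arranged as follows. Section~\ref{KMT} recalls the results on permutations and matrices, and gives the easy lower bound. In Section~\ref{weightsec} we prove Theorem~\ref{weight}, and in Section~\ref{countsec} we prove Theorem~\ref{main}. Section~\ref{rest} records the consequences for partitions and ordered graphs.

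\section{The Marcus--Tardos theorems and the lower bound}\label{KMT}

We recall two results of~\cite{MT}, the first of which also relies on~\cite{K1}. We shall not use them; both will come out as special cases (see Remark~\ref{special}).

\begin{thma}
For each $\pi\in\Pi$, the number of permutations of $[n]$ with no subsequence order-isomorphic to $\pi$ is at most exponential in $n$.
\end{thma}

\begin{thmb}
For each permutation matrix $M$, an $n\times n$ $(0,1)$--matrix has $O(n)$ non-zero entries if none of its submatrices is entrywise at least $M$.
\end{thmb}

The following lemma, which is \cite[Lemma~6]{BBM}, accounts for the lower bound in Theorem~\ref{main}. Let $\Q$ be the class of ordered hypergraphs whose edges are disjoint pairs, and whose vertex set splits into an initial segment $X$ and a final segment $Y$ (either may be empty) so that each edge meets both.

\begin{lemma}\label{lower}
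The property $\Q$ is strongly monotone, and
$$|\Q_n| \:=\: \sum_{k=0}^{\lfloor n/2\rfloor}\binom{n}{2k}k! \:=\: n^{n/2+o(n)}.$$
If $\P$ is hereditary and $H(\pi)\in\P$ for all $\pi\in\Pi$, then $\Q\subset\P^{(1,2)}$.
\end{lemma}

\begin{proof}
Deleting vertices or edges preserves membership of $\Q$, and pairs cannot be shrunk. A member of $\Q_n$ with $k$ edges is specified by choosing its $2k$ non-isolated vertices and a bijection from the first $k$ of them to the last $k$. This gives the sum, which lies between $\lfloor n/2\rfloor!$ and $2^n\lfloor n/2\rfloor!$, and so is $n^{n/2+o(n)}$.

Given $G\in\Q$, join each isolated vertex of $X$ to its own new vertex at the far right, and each isolated vertex of $Y$ to its own new vertex at the far left. We obtain a perfect matching between an initial segment and its complement, that is, a copy of some $H(\pi)$. Deleting the new vertices shows that $G\in\P$.
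\end{proof}

\section{Proof of the linear bound on the weight}\label{weightsec}

In this section we prove Theorem~\ref{weight}. Fix $\pi\in\Pi_k$, write $T_n=T_n(\pi)$, and set
$$K=2^{2k^2} \qquad\text{and}\qquad t=2kK.$$

Let $\HH\in T_{tn}$, and cut $[tn]$ into consecutive \emph{blocks} $I_1<\ldots<I_n$ of length $t$. For $E\in\HH$ let $E'=\{b\in[n]: E\cap I_b\ne\emptyset\}$. The \emph{contraction} of $\HH$ is the family $\HH'=\{E':E\in\HH\}$ on $[n]$. For $F\in\HH'$, the \emph{fibre} over $F$ and its union are
$$\HH_F=\{E\in\HH: E'=F\} \qquad\text{and}\qquad U_F=\bigcup_{E\in\HH_F}E.$$
Note that \emph{every} edge of $\HH_F$ meets \emph{every} block $I_b$ with $b\in F$.

\begin{lemma}\label{contract}
We have $\HH'\in T_n$. Moreover, if $F\in\HH'$ and $|F|\ge2k$, then $|\HH_F|<k$.
\end{lemma}

\begin{proof}
If either assertion fails, then there are $b_1<\ldots<b_{2k}$ and distinct $E_1,\ldots,E_k\in\HH$ with $b_i,b_{k+\pi(i)}\in E_i'$ for all $i$. Indeed, in the first case take one edge from the fibre over each edge of a copy of $\pi$ in $\HH'$; in the second take any $2k$ elements of $F$ and any $k$ edges of $\HH_F$. Choosing a point of $E_i$ in each of $I_{b_i}$ and $I_{b_{k+\pi(i)}}$, we find that $\HH$ contains $\pi$, a contradiction.
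\end{proof}

Call a pair $(F,b)$ with $b\in F\in\HH'$ \emph{wide} if $|U_F\cap I_b|\ge k$, and let $W$ be the number of wide pairs.

\begin{lemma}\label{wide}
$W\le 4^k\binom{t}{k}n$.
\end{lemma}

\begin{proof}
Fix $b\in[n]$ and points $s_1<\ldots<s_k$ of $I_b$. It is enough to show that fewer than $4^k$ sets $F\in\HH'$ satisfy $\{s_1,\ldots,s_k\}\subset U_F$.

Suppose there are at least $4^k$ such sets. Among them we can greedily choose distinct sets $F_1,\ldots,F_{2k}$, together with distinct representatives $x_i\in F_i$. Indeed, after $j<2k$ steps, the only sets we cannot use are the $j$ already chosen and the subsets of $\{x_1,\ldots,x_j\}$, and $j+2^j<2^{j+1}\le4^k$.

At most one of the $x_i$ equals $b$, so some $k$ of them lie on the same side of $b$. Relabel the pairs $(F_i,x_i)$ so that these are $x_1<\ldots<x_k$.

If $x_k<b$, then for each $i\in[k]$ take an edge $E_i\in\HH_{F_i}$ containing $s_{\pi(i)}$, and a point $y_i\in E_i\cap I_{x_i}$. We have
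$$y_1<\ldots<y_k<s_1<\ldots<s_k \qquad\text{and}\qquad y_i,s_{\pi(i)}\in E_i.$$
If $b<x_1$, take instead an edge $E_i\in\HH_{F_{\pi(i)}}$ containing $s_i$, and a point $y_{\pi(i)}\in E_i\cap I_{x_{\pi(i)}}$. Now
$$s_1<\ldots<s_k<y_1<\ldots<y_k \qquad\text{and}\qquad s_i,y_{\pi(i)}\in E_i.$$
In both cases the edges $E_i$ are distinct, as they lie in different fibres. So $\HH$ contains $\pi$, a contradiction.
\end{proof}

It remains to add up the weights of the fibres.

\begin{proof}[Proof of Theorem~\ref{weight}]
With $\HH\in T_{tn}$ as above, call a fibre \emph{large} if it has more than $K$ edges, and \emph{small} otherwise.

Suppose that $\HH_F$ is large. Since $K\ge k$, Lemma~\ref{contract} gives $|F|<2k$. Since $2^{|U_F|}\ge|\HH_F|>K$, we also have $|U_F|>2k^2$. Hence $(F,b)$ is wide for some $b\in F$, and so there are at most $W$ large fibres. Each of them lives on fewer than $2kt$ points, and therefore has weight at most $2kt\cdot2^{2kt}$.

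A small fibre $\HH_F$ has weight at most $K|U_F|$. Moreover
$$\sum_{F\in\HH'}|U_F| \:=\: \sum_{F\in\HH'}\sum_{b\in F}|U_F\cap I_b| \:\le\: k\|\HH'\|+tW,$$
because a wide pair contributes at most $t$ and any other pair less than $k$. Combining the two kinds of fibre and applying Lemma~\ref{wide}, we get
\begin{equation}\label{rec}
\|\HH\| \:\le\: kK\|\HH'\|+\big(Kt+2kt\cdot2^{2kt}\big)W \:\le\: \frac t2\,\|\HH'\|+Ln,
\end{equation}
where $L=\big(Kt+2kt\cdot2^{2kt}\big)4^k\binom tk$ depends only on $k$.

It follows by induction that
\begin{equation}\label{lin}
\|\HH\|\le Ln \qquad\text{whenever $n$ is a power of $t$ and $\HH\in T_n$.}
\end{equation}
This is clear for $n=1$. If it holds for $n$, and $\HH\in T_{tn}$, then $\HH'\in T_n$ by Lemma~\ref{contract}, so \eqref{rec} gives $\|\HH\|\le(t/2+1)Ln\le Ltn$.

For general $n$, let $N$ be the power of $t$ with $n\le N<tn$. Since $T_n\subset T_N$, the theorem holds with $c_k=tL$.
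\end{proof}

\begin{rmk}
We chose the constants for simplicity, and $c_k$ is much larger than the value $k^{O(k^4)}$ of~\cite{BBM}. A better value costs one citation. The Sauer--Shelah lemma~\cite{Sa,Sh} says that a family of more than $\sum_{i<d}\binom mi$ subsets of an $m$-set has all $2^d$ possible traces on some $d$-set. A family with all traces on a $2k$-set contains $\pi$, so $|\HH_F|\le(|U_F|+1)^{2k}$. The proof above therefore works with $K=(2k^2+1)^{2k}$, and with $(2kt+1)^{2k}$ in place of $2^{2kt}$. This gives $c_k=k^{O(k^2)}$ as $k\to\infty$.
\end{rmk}

\section{Ordered hypergraphs}\label{countsec}

We now deduce Theorem~\ref{main}, using the same contraction. The point is that $\HH$ can be recovered from $\HH'$ and $O(\|\HH\|)$ further bits.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\pi\in\Pi_k$, and keep the notation of Section~\ref{weightsec}. Let $n$ be a power of $t$, and let $\HH\in T_{tn}$. Go through the sets $F\in\HH'$ in lexicographic order, and through the edges of each fibre $\HH_F$ in lexicographic order. For each $E\in\HH_F$, write down its indicator vector on $\bigcup_{b\in F}I_b$, followed by one bit saying whether $E$ is the last edge of its fibre. By~\eqref{lin}, the resulting word has length
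$$\sum_{E\in\HH}\big(t|E'|+1\big) \:\le\: 2t\|\HH\| \:\le\: 2t^2Ln.$$
Pad it with zeros to length exactly $2t^2Ln$.

Given $\HH'$, the word can be decoded from left to right: we always know the current set $F$, and hence the length and meaning of the next indicator vector, and we stop when the last fibre ends. Thus $\HH$ is determined by the word and by $\HH'\in T_n$. With $C=2^{2t^2L}$, this gives
$$|T_{tn}| \:\le\: C^n\,|T_n|.$$
Since $|T_1|=2\le C$ and $t\ge2$, induction shows that $|T_N|\le C^N$ for every power $N$ of $t$. Rounding up to a power of $t$ as before, we obtain
\begin{equation}\label{count}
|T_n(\pi)| \:\le\: C^{tn} \qquad\text{for all } n\in\N.
\end{equation}

Now let $\P$ be as in the theorem. By~\eqref{count}, the edge set of some member of $\P$ contains $\pi$, say on the points $v_1<\ldots<v_{2k}$ and the edges $E_1,\ldots,E_k$. Delete the other edges, shrink each $E_i$ to $\{v_i,v_{k+\pi(i)}\}$ (all at the same time), and delete the other vertices. What remains is a copy of $H(\pi)$, so $H(\pi)\in\P$.

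As $\pi$ was arbitrary, Lemma~\ref{lower} gives $\Q\subset\P^{(1,2)}\subset\P$. This is the required lower bound, and $\Q$ attains it. Finally, a strongly monotone property with the same speed as $\Q$ satisfies the hypothesis of the theorem. It therefore contains $\Q$, and so equals $\Q$.
\end{proof}

\begin{rmk}\label{special}
A permutation $\sigma\in\Pi_n$ avoids the pattern $\pi$ exactly when the edge set of $H(\sigma)$ lies in $T_{2n}(\pi)$, so \eqref{count} includes Theorem~A. Similarly, Theorem~B for a matrix $(a_{ij})$ is Theorem~\ref{weight} for the family $\{\{i,n+j\}:a_{ij}=1\}$.
\end{rmk}

\section{Partitions and ordered graphs}\label{rest}

We close with two consequences, which are Theorems~3 and~4 of~\cite{BBM}, deduced as they are there. An \emph{ordered graph} is an ordered hypergraph whose edges are pairs, and a property of ordered graphs is \emph{monotone} if it is closed under deleting vertices and edges. A \emph{partition} of $[n]$ is identified with the ordered hypergraph whose edges are its parts of size at least two.

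\begin{cor}
Theorem~\ref{main} also holds for monotone properties of ordered graphs, and for hereditary properties of partitions.
\end{cor}

\begin{proof}
Note that $\Q$ is a property of both kinds. A monotone property of ordered graphs is strongly monotone, so Theorem~\ref{main} applies to it directly. If a partition contains $\pi$ on the points $v_1<\ldots<v_{2k}$, then deleting all other vertices leaves exactly $H(\pi)$, since the parts are disjoint. By~\eqref{count}, a hereditary property of partitions whose speed has no exponential upper bound therefore contains every $H(\pi)$. The lower bound and the uniqueness follow from Lemma~\ref{lower}, as above.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} J. Balogh, B. Bollob\'as and R. Morris, Hereditary properties of partitions, ordered graphs and ordered hypergraphs, \emph{European J. Combin.} \textbf{27} (2006), 1263--1281; arXiv:math/0702351.

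\bibitem{FH} Z. F\"uredi and P. Hajnal, Davenport--Schinzel theory of matrices, \emph{Discrete Math.} \textbf{103} (1992), 233--251.

\bibitem{GP} B. Gunby and D. P\'alv\"olgyi, Asymptotics of pattern avoidance in the Klazar set partition and permutation-tuple settings, \emph{European J. Combin.} \textbf{82} (2019), 102992; arXiv:1707.07809.

\bibitem{K1} M. Klazar, The F\"uredi--Hajnal conjecture implies the Stanley--Wilf conjecture, in \emph{Formal Power Series and Algebraic Combinatorics (Moscow, 2000)}, Springer, 2000, 250--255.

\bibitem{K2} M. Klazar, Counting pattern-free set partitions II: noncrossing and other hypergraphs, \emph{Electron. J. Combin.} \textbf{7} (2000), R34.

\bibitem{K3} M. Klazar, Extremal problems for ordered (hyper)graphs: applications of Davenport--Schinzel sequences, \emph{European J. Combin.} \textbf{25} (2004), 125--140; arXiv:math/0305037.

\bibitem{KM} M. Klazar and A. Marcus, Extensions of the linear bound in the F\"uredi--Hajnal conjecture, \emph{Adv. in Appl. Math.} \textbf{38} (2007), 258--266; arXiv:math/0507164.

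\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} \textbf{107} (2004), 153--160.

\bibitem{Sa} N. Sauer, On the density of families of sets, \emph{J. Combin. Theory Ser. A} \textbf{13} (1972), 145--147.

\bibitem{Sh} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.} \textbf{41} (1972), 247--261.

\bibitem{Z} W. Zhang, Improved bounds on the extremal function of hypergraphs, preprint (2018), arXiv:1807.02411.

\end{thebibliography}

\end{document}
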